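# A short proof of the Jiang–Zieve classification of non-free pairs of polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Zieve determined the pairs of polynomials, of degrees at least 2 and not divisible by the characteristic, that do not generate a free semigroup under composition. Their proof rests on the classifications of commuting polynomials and of polynomials with a common iterate. We give a short proof of their full theorem that uses neither classification and no theory of polynomial decomposition. The deepest input is the Riemann–Hurwitz inequality, applied once.

## 1. Introduction

Throughout, $K$ is an algebraically closed field of any characteristic. We write $F^{\circ k}$ for the $k$-th iterate of $F$, and $T_d$ for the polynomial with $T_d(z+z^{-1})=z^d+z^{-d}$. A pair $(F,G)$ is *free* if distinct words in the two letters $F,G$ have distinct composites.

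**Theorem 1** (Jiang–Zieve [JZ, Theorem 1.4]). *Let $F,G\in K[z]$ have degrees $m,n\ge2$, where $\operatorname{char}K\nmid mn$. The following are equivalent.*

**(a)** *The pair $(F,G)$ is not free.*

**(b)** *For some root of unity $\gamma$ there is a semigroup isomorphism $\langle F,G\rangle\to\langle z^m,\gamma z^n\rangle$ sending $F$ to $z^m$ and $G$ to $\gamma z^n$.*

**(c)** *After simultaneous conjugation by a polynomial of degree one, $(F,G)$ is one of:*

1. *$(z^m,\gamma z^n)$, with $\gamma$ a root of unity;*
2. *$(\alpha T_m,\beta T_n)$, with $\alpha,\beta\in\{1,-1\}$;*
3. *$(\alpha H^{\circ i},\beta H^{\circ j})$, with $H=z^rA(z^s)$ and $\alpha^s=\beta^s=1$, for some $A\in K[z]$, $r\geq 0$ and $i,j,s\ge1$.*

### Previous work

The proof of (a)⇒(c) in [JZ] has two stages. First, coefficient estimates show that $F$ and $G$ become monomials in a common Böttcher coordinate. It follows that $F^{\circ r}\circ G$ commutes with $F^{\circ r}$ for some $r$.

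The second stage quotes the classifications of commuting polynomials and of polynomials with a common iterate. These are due to Fatou, Julia and Ritt over $\mathbb C$ (see [R1, R2]), and to Dorfer and Woracek [DW] in general. Six further lemmas, including the Ritt–Levi uniqueness lemma for decompositions, are then used to descend from iterates to $F$ and $G$.

Pakovich extended the first stage to more generators [P2, P4]. Ping-pong proofs of related freeness criteria were given by Bell, Huang, Peng and Tucker [BHPT], Beaumont [B], and Hindes [Hi]. Over $\mathbb C$, one can replace the second stage by quoting the classification of polynomials with a given Julia set [SS, AH]. Every earlier route to (c) that I know of passes through one of these classification theorems.

### What is new

The theorem is that of Jiang and Zieve. The contribution here is a proof that needs no prior classification and treats all characteristics at once.

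We determine directly all the polynomials that become monomials in a given coordinate $\varphi$. The main step is Lemma 4. If two of them, $P$ and $Q$, have degrees with different sets of prime factors, we produce a component of the curve $P(x)=P(y)$ that is invariant under an iterate of $Q$. Riemann–Hurwitz leaves this curve at most two points at infinity, which forces $\varphi=az+b/z$ up to translation. For every other $\varphi$, repeated division by an element of least degree gives case (3).

The equations $F\circ G=G\circ F$ and $F^{\circ i}=G^{\circ j}$ are instances of (a). So the argument also reproves the Fatou–Julia–Ritt and Dorfer–Woracek result that such pairs have the forms in (c). The other two theorems of [JZ] are recovered in Section 6.

Several ingredients are borrowed. Section 3 adapts the ping-pong for contractions of [BHPT, B] from height functions to formal coordinates, and treats leading coefficients by affine ping-pong as in [Hi]. The idea of Lemma 3 goes back to Ritt [R1]. Curves parametrized by Böttcher functions, and the restrictions on the genus and points at infinity of an invariant curve, are familiar from work on invariant curves; see [MS, P1, P3]. No result of these papers is assumed.

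Besides basic facts on formal series and algebraic curves, and Banach's fixed point theorem, we use only the following [Ha, IV.2.2 and IV.2.4]. It allows wild ramification.

**Riemann–Hurwitz inequality.** *If $C$ is a smooth irreducible projective curve of genus $g$ over $K$, and $\rho:C\to C$ is a separable morphism of degree $n$ with ramification indices $e_q$, then*
$$2g-2\ \ge\ n(2g-2)+\sum_{q\in C}(e_q-1).$$

## 2. Conventions and the easy implications

A *series* is an element of the field $K((1/z))$. Its *degree* is the largest exponent that occurs in it, and $\deg 0=-\infty$. If $\deg h\ge1$, then $f\mapsto f\circ h$ is an injective endomorphism of this field that multiplies degrees by $\deg h$. Composition is associative, and the series of degree one form a group. A series or polynomial is *tame* if its degree is positive and is nonzero in $K$.

We use two standard observations.

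**Ping-pong.** *Two injective self-maps of a nonempty set with disjoint images form a free pair.*

Indeed, given a relation between distinct words, cancel their common initial letters. What remains is either two words with different first letters, which have disjoint images, or the identity and a nonempty word, which is not surjective. Both are impossible.

**Pigeonhole.** *If $\langle F,G\rangle$ has at most $s$ elements of each degree, then $(F,G)$ is not free.*

Indeed, the $s+1$ words $F^{\circ k}\circ G\circ F^{\circ(s-k)}$, for $0\le k\le s$, all have the same degree.

**Proof that (b) and (c) each imply (a).** Pigeonhole applies in every case.

- A word in $z^m$ and $\gamma z^n$ is a monomial whose coefficient is a power of the root of unity $\gamma$.
- A word in $\pm T_m$ and $\pm T_n$ has the form $\pm T_d$, because $T_d\circ T_e=T_{de}$ and $T_d(-z)=(-1)^dT_d(z)$.
- In case (3), every word has the form $\varepsilon H^{\circ k}$ with $\varepsilon^s=1$, because $H(\varepsilon z)=\varepsilon^rH(z)$ for such $\varepsilon$. The degree determines $k$. ∎

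## 3. A relation gives a common Böttcher coordinate

**Proposition 2.** *Let $F,G$ be tame series of degrees $m,n\ge2$. If $(F,G)$ is not free, there are a series $\varphi$ of degree one and a root of unity $\gamma$ such that*
$$F\circ\varphi=\varphi(z^m),\qquad G\circ\varphi=\varphi(\gamma z^n).\tag{3.1}$$

*Proof.* Let $U$ be the set of monic series of degree one. For $u,v\in U$ put
$$\delta(u,v)=1-\deg(u-v)\in\{1,2,\dots,\infty\}.$$
Then $U$ is complete for the ultrametric $2^{-\delta}$.

Let $f=az^d+\cdots$ be tame of degree $d$, and let $u\in U$. Since $d\neq0$ in $K$, extracting a $d$-th root gives a unique $f^*u\in U$ with
$$u\circ f=a\,(f^*u)^d.$$
Uniqueness gives $(f\circ h)^*=h^*f^*$. For $u,v\in U$, the cofactor of $u-v$ in $u^d-v^d$ has leading term $dz^{d-1}$, so $\deg(u^d-v^d)=d-\delta(u,v)$. Applying this to $f^*u$ and $f^*v$, we get $d-\delta(f^*u,f^*v)=d\deg(u-v)$, that is,
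$$\delta(f^*u,f^*v)=d\,\delta(u,v).\tag{3.2}$$
So if $d\ge2$, then $f^*$ is an injective contraction and has a unique fixed point $u_f$.

Suppose that $k=\delta(u_F,u_G)$ is finite, and consider the ball
$$B=\{u:\delta(u,u_F)\ge k\}=\{u:\delta(u,u_G)\ge k\}.$$
By (3.2), the maps $F^*$ and $G^*$ send $B$ into its disjoint subsets $\{u:\delta(u,u_F)>k\}$ and $\{u:\delta(u,u_G)>k\}$, respectively. By ping-pong $(F^*,G^*)$ is free. Hence so is $(F,G)$, a contradiction.

Thus $u_F=u_G=:u$. This means that $u\circ F=au^m$ and $u\circ G=bu^n$ for some $a,b\in K^*$. Choose $\lambda$ with $\lambda^{m-1}=a$, and let $\varphi$ be the compositional inverse of $\lambda u$. Then (3.1) holds with $\gamma=b\lambda^{1-n}$.

Suppose that $\gamma$ has infinite order. Then sending $\gamma^kz^d$ to the real affine map $t\mapsto(t-k)/d$ is well defined, and it reverses composition. It sends $z^m$ to $t/m$ and $\gamma z^n$ to $(t-1)/n$. These two maps send the open interval $\left(-\frac1{n-1},0\right)$ onto its subintervals
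$$\left(-\tfrac1{m(n-1)},\,0\right)\quad\text{and}\quad\left(-\tfrac1{n-1},\,-\tfrac1n\right),$$
which are disjoint because $m(n-1)\ge n$. By ping-pong $(z^m,\gamma z^n)$ is free, again a contradiction. ∎

Conjugation by $\varphi$ now proves (a)⇒(b).

## 4. Polynomials with a given Böttcher coordinate

Fix a series $\varphi$ of degree one with zero constant term. Let $M$ be the set of tame polynomials $P$ such that
$$P\circ\varphi=\varphi(cz^{\deg P})\quad\text{for some }c\in K^*.$$
The set $M$ contains $z$ and is closed under composition. It is unchanged if we *rescale* $\varphi$, that is, replace it by $\varphi(\lambda z)$ with $\lambda\in K^*$.

**Lemma 3 (division).** *If $P,Q\in M$ and $\deg P$ divides $\deg Q$, then $Q=R\circ P$ for some $R\in M$.*

*Proof.* Write $P\circ\varphi=\varphi(cz^d)$ and $Q\circ\varphi=\varphi(c'z^{de})$. Consider the $K$-algebra of polynomials $W$ for which all exponents in $W\circ\varphi$ are divisible by $d$. It contains $P$ and $Q$, and each of its nonzero elements has degree divisible by $d$. We can therefore remove the leading term of any such element by subtracting a scalar multiple of a power of $P$. By induction on the degree, the algebra is $K[P]$.

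So $Q=R\circ P$ with $R$ a polynomial of degree $e$, and $R\circ\varphi\circ(cz^d)=\varphi(c'z^{de})$. Cancelling $cz^d$ on the right gives $R\circ\varphi=\varphi(c'c^{-e}z^e)$. Hence $R\in M$. ∎

**Lemma 4 (rigidity).** *Let $P,Q\in M$ have degrees $d,n\ge2$, and suppose that some prime $\ell$ divides $d$ but not $n$. Then $\varphi=az+b/z$ for some $a,b\in K$.*

*Proof.* We may assume that $z^{-k}$ occurs in $\varphi$ for some $k\ge1$, since otherwise $\varphi=az$. Rescale $\varphi$ so that $Q\circ\varphi=\varphi(z^n)$. As $\ell\ne\operatorname{char}K$, there is a root of unity $\zeta$ of $\ell$-power order with $\zeta^{k+1}\ne1$. After replacing $P$ and $Q$ by iterates, and $d,n$ by their degrees, we may assume that
$$\zeta^d=1,\qquad\zeta^n=\zeta.$$

Put $x=\varphi(z)$ and $y=\varphi(\zeta z)$. The series $y-\zeta x$ has negative degree, and its coefficient of $z^{-k}$ is nonzero. So $1,x,y$ are linearly independent over $K$. Let $\sigma$ be the field endomorphism $f(z)\mapsto f(z^n)$. The two conditions on $\zeta$ give
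$$P(x)=P(y),\qquad \sigma x=Q(x),\qquad\sigma y=Q(y).$$
Thus $K(x,y)$ is the function field of a smooth irreducible projective curve $C$, and $\sigma$ acts on it as pullback by a morphism $\rho:C\to C$. As maps $C\to\mathbb P^1$ we have $x\circ\rho=Q\circ x$. So $\rho$ has degree $n$, and is therefore separable.

*The poles of $x$ and $y$.* The projective closure of the plane curve $P(X)=P(Y)$ has degree $d$. It meets the line at infinity in the $d$ distinct points $[1:\xi:0]$ with $\xi^d=1$, so it is smooth and transverse to that line at each of them. Since $C$ is the normalization of one of its components, $x$ and $y$ have the same nonempty set $S$ of poles on $C$, and all these poles are simple.

*There are exactly two poles.* Since $Q$ is a polynomial, the identity $x\circ\rho=Q\circ x$ gives $\rho^{-1}(S)=S$. Hence $\sum_{q\in S}(e_q-1)=n|S|-|S|$. If $g$ is the genus of $C$, the Riemann–Hurwitz inequality gives
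$$(n-1)\,(2g-2+|S|)\le0.$$
Therefore $C\cong\mathbb P^1$ and $|S|\le2$. The functions on $\mathbb P^1$ with at most simple poles, all in $S$, form a space of dimension $|S|+1$. This space contains $1,x,y$, so $|S|=2$.

*The coordinate on $C$ is $z$.* The valuation $-\deg$ on $K(x,y)$ defines a point of $S$. Choose a coordinate $t\in K(x,y)$ on $C$ with its pole at this point and its zero at the other point of $S$. Then $t$ is a series of degree one, and we scale it to be monic. Since the poles of $x$ are simple,
$$x\in Kt+K+Kt^{-1}.$$
As $\rho^{-1}(S)=S$, the function $\sigma t$ has no zeros or poles outside $S$, so it is a monomial in $t$. Comparing leading terms gives $t(z^n)=t^n$. So $t$ and $z$ are both fixed by the contraction $(z^n)^*$ of Section 3, and $t=z$. Since $x=\varphi$ has zero constant term, the lemma follows. ∎

## 5. Proof that (a) implies (c)

Take $\varphi$ and $\gamma$ from Proposition 2. After conjugating $F$ and $G$ by a translation, we may assume that $\varphi$ has zero constant term. Then $F,G\in M$.

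**Case 1: $\varphi=az$.** Equation (3.1) says that conjugation by $az$ puts $(F,G)$ in form (1).

**Case 2: $\varphi=az+b/z$ with $b\ne0$.** Rescale so that $\varphi=\lambda(z+z^{-1})$. For $P\in M$ of degree $d$, the conjugate $\widetilde P(z)=\lambda^{-1}P(\lambda z)$ satisfies
$$\widetilde P(z+z^{-1})=cz^d+c^{-1}z^{-d}$$
for some $c\in K^*$. The left side is invariant under $z\mapsto z^{-1}$. Hence $c=c^{-1}$ and $\widetilde P=\pm T_d$. This gives form (2).

**Case 3: $z^{-k}$ occurs in $\varphi$ for some $k\ge2$.** The group
$$\Sigma=\{c\in K^*:\varphi(cz)=c\,\varphi(z)\}$$
consists of $(k+1)$-th roots of unity, so it is cyclic of some finite order $s$. Comparing leading and constant terms shows that the elements of $M$ of degree one are exactly the $cz$ with $c\in\Sigma$.

Let $H\in M$ have the least degree $h>1$. We claim that $h$ divides the degree $d$ of every $P\in M$ with $d>1$.

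Suppose not, so that $d>h$. Write $v_\ell$ for the $\ell$-adic valuation. Among the primes dividing $h$, choose $\ell$ to minimize $v_\ell(d)/v_\ell(h)$, and put $a=v_\ell(d)$ and $b=v_\ell(h)$. Then $a<b$, because $h\nmid d$. So $N=d^b/h^a$ is greater than $1$, and by the choice of $\ell$ it is an integer prime to $\ell$. Lemma 3, applied to $H^{\circ a}$ and $P^{\circ b}$, gives $Q\in M$ of degree $N$. Lemma 4, applied to $H$ and $Q$, now contradicts the assumption of Case 3. This proves the claim.

By the claim, Lemma 3 and induction on the degree,
$$M=\{cH^{\circ i}:c\in\Sigma,\ i\ge0\}.$$
In particular, $F=\alpha H^{\circ i}$ and $G=\beta H^{\circ j}$ with $\alpha^s=\beta^s=1$ and $i,j\ge1$.

Finally, let $\omega$ generate $\Sigma$. The polynomial $H(\omega z)$ lies in $M$ and has degree $h$, so it is a scalar multiple of $H$. Hence all exponents occurring in $H$ are congruent modulo $s$, that is, $H=z^rA(z^s)$. This gives form (3) and completes the proof of Theorem 1. ∎

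## 6. The other two theorems of Jiang and Zieve

Both follow from Proposition 2. As before, $m,n\ge2$ and $\operatorname{char}K\nmid mn$.

**Corollary 5** ([JZ, Theorem 1.6]). *Let $F,G\in K[[z]]$ have orders $m,n$. Then $(F,G)$ is not free if and only if some power series of order one conjugates it to $(z^m,\gamma z^n)$, with $\gamma$ a root of unity.*

*Proof.* The map $f\mapsto1/f(1/z)$ is a bijection from nonzero power series of positive order to series of positive degree. It respects composition, turns order into degree, and sends $cz^d$ to $c^{-1}z^d$. Apply Proposition 2 for one direction and pigeonhole for the other. ∎

**Corollary 6** ([JZ, Theorem 1.3]). *Let $F,G\in K(z)$ have poles of orders $m,n$ at infinity. Then (a), (b) and the following two conditions are equivalent.*

**(d)** *There are $i\ge0$ and $j\ge1$ such that $F^{\circ r}\circ G^{\circ s}$ commutes with $F^{\circ j}$ for all $r\ge i$ and $s\ge1$.*

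**(e)** *For some $r\ge1$, the function $F^{\circ r}\circ G$ commutes with $F^{\circ r}$.*

*Proof.* Expanding at infinity and applying Proposition 2 gives (a)⇒(b).

Assume (b). As $\gamma$ has finite order, there are $i\ge0$ and $j\ge1$ with $\gamma^{m^{i+j}}=\gamma^{m^i}$. For $r\ge i$, the function $F^{\circ r}\circ G^{\circ s}$ corresponds to a monomial whose coefficient $\varepsilon$ is a power of $\gamma^{m^i}$. Then $\varepsilon^{m^j}=\varepsilon$, so this monomial commutes with $z^{m^j}$. This proves (d).

Taking $s=1$ and $r\ge i$ a positive multiple of $j$ gives (d)⇒(e). Finally, (e) is a relation between distinct words, so it implies (a). ∎
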